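\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\overline{\mathbb B}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{{\mathbb R}^n}}
\newcommand{\e}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}

\title[Capacity ratios below the Newtonian exponent]{Riesz capacity ratios below the Newtonian exponent: balls and spheres as maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark and Laugesen conjectured that the ball maximizes the ratio of Riesz capacities $\Capa_q(K)/\Capa_p(K)$ among compact sets in $\Rn$, for $0\le p<q<n$. This paper treats exponents below the Newtonian value $n-2$, where potentials obey no maximum principle.

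The conjecture is proved, with its equality case, under one explicit condition on the exponents. The condition holds whenever $q\le(2n-13)/3$ and whenever $p+q\le n-6$.

The analogous problem for subsets of the sphere $\Sp^n$ is solved for all $0\le p<q<n$ when $n\ge9$, and for $q\ge2$ in every dimension: the whole sphere is maximal. In those ranges the Euclidean conjecture follows up to a shift of one dimension in the constant. Behind the spherical result is a sharp conformally invariant inequality between two Riesz energies, whose endpoint case is Lieb's sharp Sobolev inequality.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}

Among compact sets with given Riesz $p$-capacity, which has the largest $q$-capacity, when $q>p$? The question goes back to Szeg\H{o}. Clark and Laugesen \cite{CL24a} placed it at the center of a shape optimization program and conjectured that, for compact $K\subset\Rn$ with positive $p$-capacity,
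\begin{equation}\label{eq:conj}
\frac{\Capa_q(K)}{\Capa_p(K)}\le\frac{\Capa_q(\B^n)}{\Capa_p(\B^n)}
\end{equation}
whenever $0\le p<q<n$. Deng \cite{D26} recently proved the case $p=n-2$, which includes the planar conjecture of P\'olya and Szeg\H{o}. His proof uses the maximum principle for equilibrium potentials. That principle fails for exponents less than $n-2$, and in high dimensions such exponents fill most of the parameter triangle. We work there with second variations instead.

\subsection*{Overview} The results are stated in Sections~\ref{sec:flat} and \ref{sec:sphere}:
\begin{itemize}
\item[\small$\bullet$] (sets in $\Rn$) the ball is maximal in an explicit region that contains $q\le(2n-13)/3$ and $p+q\le n-6$ (Theorem~\ref{th:ball}, Proposition~\ref{pr:range}),
\item[\small$\bullet$] (sets in $\Sp^n$) the whole sphere is maximal when $q\ge2$, and for all $0\le p<q<n$ when $n\ge9$ (Theorem~\ref{th:sphere}),
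\item[\small$\bullet$] (sets in $\Rn$) in those same ranges, with $q\le n-1$, inequality \eqref{eq:conj} holds with $\B^{n+1}$ in place of $\B^n$ (Corollary~\ref{co:shift}).
\end{itemize}
They come from two sharp inequalities for measures, Theorems~\ref{th:measures} and \ref{th:conformal}. We do not prove \eqref{eq:conj} in full. The cases left open below the Newtonian exponent are described at the end of Section~\ref{sec:sphere}.

\subsection*{Capacity and energy} For a compactly supported probability measure $\mu$, put
\[
C_s(\mu)=\Big(\iint|x-y|^{-s}\,d\mu d\mu\Big)^{-1/s}\quad(s\ne0),\qquad C_0(\mu)=\exp\iint\log|x-y|\,d\mu d\mu .
\]
The Riesz capacity $\Capa_s(K)$ is the maximum of $C_s(\mu)$ over probability measures on $K$, and a maximizer is an $s$-equilibrium measure. We write $\sigma$ for normalized surface measure on a unit sphere.

\subsection*{Known properties} See \cite{BHS19,CL24b} for the following. Capacity decreases with $s$. For $-2<s<d$ the equilibrium measure of $\Sp^d$ is $\sigma$, and for $-2<s\le n-2$ the ball $\B^n$ has the same capacity as its boundary $\Sp^{n-1}$. On $\Sp^d$,
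\begin{equation}\label{eq:v}
v_s(d):=\iint|x-y|^{-s}\,d\sigma d\sigma=2^{-s}\,\frac{\Gamma(\frac{d-s}2)\,\Gamma(d)}{\Gamma(\frac d2)\,\Gamma(d-\frac s2)},\qquad s<d .
\end{equation}

\subsection*{Related literature} Ratios with negative exponents are studied in \cite{CL24a} and by Fan \cite{F26}.

Our Euclidean proof passes through the attractive--repulsive energy with kernel $|x|^\alpha/\alpha-|x|^\beta/\beta$, where $\alpha=-p$ and $\beta=-q$. Clark and Laugesen noted its resemblance to the capacity problem. Local stability of spherical shells for this energy was studied by Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR13b}. Global minimality was proved by Davies, Lim and McCann \cite{DLM22} and by Frank and Matzke \cite{FM23} for $2\le\alpha\le4$ and suitable $\beta$, using convexity of the energy \cite{Lo19}. Shu \cite{S25} extended the convexity method to $\alpha$ slightly below $2$. Conjecture \eqref{eq:conj} concerns $\alpha\le0$, where the energy is not convex.

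Our spherical proof builds on the proof by Frank and Lieb \cite{FL12} of Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{L83}. From them we take the idea of centering an optimizer, in the manner of Hersch \cite{H70}, and summing its second variation over the coordinate functions. Obtaining the centering from a subcritical problem is a device used by Hang and Wang \cite{HW22}. The additional difficulty here is that two different nonlocal energies occur, evaluated on two different measures. We compare them through a resolvent of the Laplacian.

\section{\bf Sets in Euclidean space: maximality of the ball}\label{sec:flat}

\begin{theorem}[The ball maximizes the capacity ratio]\label{th:ball}
Let $n\ge3$ and $-2<p<q<n-2$. Assume
\begin{equation}\label{eq:cond}
(n-2-p)\Capa_p(\B^n)^p\le(n-2-q)\Capa_q(\B^n)^q .
\end{equation}
Then \eqref{eq:conj} holds for every compact $K\subset\Rn$ with positive $p$-capacity. Equality holds if and only if $K$ contains an $(n-1)$-sphere having the same $p$-capacity as $K$.
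\end{theorem}

The hypothesis is explicit, since $\Capa_s(\B^n)^s=1/v_s(n-1)$.

\begin{proposition}[Range of exponents]\label{pr:range}
Let $n\ge3$ and $-2<p<q<n-2$. Condition \eqref{eq:cond} holds if $q\le(2n-13)/3$, and also if $p+q\le n-6$. It fails if $q\ge n-4$.
\end{proposition}

For example, at fixed logarithmic capacity the ball maximizes every $q$-capacity with $0<q\le n-6$. As $n\to\infty$, the two regions in the proposition together cover five ninths of the triangle $0\le p<q<n$.

Theorem~\ref{th:ball} follows from a stronger statement in which the same measure appears in numerator and denominator.

\begin{theorem}[The sphere maximizes the energy ratio]\label{th:measures}
Under the hypotheses of Theorem~\ref{th:ball}, every compactly supported probability measure $\mu$ on $\Rn$ with $C_p(\mu)>0$ satisfies
\[
\frac{C_q(\mu)}{C_p(\mu)}\le\frac{\Capa_q(\B^n)}{\Capa_p(\B^n)},
\]
with equality if and only if $\mu$ is uniform on an $(n-1)$-sphere.
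\end{theorem}

Sections~\ref{sec:radial} and \ref{sec:shell} prove Theorem~\ref{th:measures}. The other two statements are proved in Section~\ref{sec:additional}.

\section{\bf Sets in the sphere: results and open problems}\label{sec:sphere}

\begin{theorem}[The whole sphere maximizes among its subsets]\label{th:sphere}
Let $0\le p<q<n$, and assume $q\ge2$ or $n\ge9$. If $K\subset\Sp^n$ is compact with positive $p$-capacity, then
\begin{equation}\label{eq:sphere}
\frac{\Capa_q(K)}{\Capa_p(K)}\le\frac{\Capa_q(\Sp^n)}{\Capa_p(\Sp^n)} .
\end{equation}
When $p>0$, equality holds only for $K=\Sp^n$.
\end{theorem}

A small piece of the sphere is nearly flat, and so the theorem applies to Euclidean sets too.

\begin{corollary}[The conjecture up to one dimension]\label{co:shift}
Let $0\le p<q<n$, and assume $q\ge2$ or $n\ge9$. Then \eqref{eq:sphere} holds for every compact $K\subset\Rn$ with positive $p$-capacity. For $q\le n-1$ its right side equals $\Capa_q(\B^{n+1})/\Capa_p(\B^{n+1})$. For $q\le n-2$ it exceeds the conjectured constant in \eqref{eq:conj} by a factor of at most
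\[
\exp\frac{2(q-p)}{(n-1-q)^2} .
\]
\end{corollary}

For measures on $\Sp^n$ and $0<s<n$, define the normalized potential, mutual energy and norm by
\[
U_sm(x)=\frac1{v_s(n)}\int|x-y|^{-s}\,dm(y),\qquad\langle m,m'\rangle_s=\int U_sm\,dm',\qquad\|m\|_s^2=\langle m,m\rangle_s .
\]
Thus $U_s\sigma=1$. A M\"obius transformation $\Phi$ of $\Sp^n$ with conformal factor $j$ satisfies $|\Phi x-\Phi y|^2=j(x)j(y)|x-y|^2$. Write $\Phi_sm$ for the pushforward of $j^{s/2}m$ by $\Phi$. Then
\begin{equation}\label{eq:mobius}
\|\Phi_sm\|_s=\|m\|_s,\qquad(U_s\Phi_sm)\circ\Phi=j^{-s/2}\,U_sm .
\end{equation}

\begin{theorem}[Conformal inequality between two Riesz energies]\label{th:conformal}
Let $0<p<q<n$ with $q\ge2$. If $\nu$ and $m$ are nonzero positive measures on $\Sp^n$ with $\|\nu\|_p$ and $\|m\|_q$ finite, then
\[
\int(U_p\nu)^{q/p}\,dm\le\|\nu\|_p^{q/p}\,\|m\|_q .
\]
Equality holds if and only if $\nu$ and $m$ are multiples of $\Phi_p\sigma$ and $\Phi_q\sigma$, for one M\"obius transformation $\Phi$.
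\end{theorem}

As $q\nearrow n$ one has $\|g\sigma\|_q\to\|g\|_{L^2(\sigma)}$, and the theorem yields $\|U_p\nu\|_{L^{2n/p}(\sigma)}\le\|\nu\|_p$. This is the sharp fractional Sobolev inequality of Lieb \cite{L83}. Theorem~\ref{th:conformal} is proved in Section~\ref{sec:conformal}, and its two consequences in Section~\ref{sec:additional}.

\subsection*{Open cases} For $q<n-2$ with \eqref{eq:cond} false, we do not obtain the sharp constant in \eqref{eq:conj}. In particular, the results say nothing about $0\le p<q<1$ in $\R^3$. Theorem~\ref{th:measures} cannot extend to all exponents: when $n-3<q<n-2$, minimizers of the attractive--repulsive energy have support of dimension at least $q+2>n-1$ by \cite{BCLR13a}. A proof of \eqref{eq:conj} in that range must use more than an inequality valid for all measures. We also do not know whether Theorem~\ref{th:conformal} holds for $q<2$.

\section{\bf Proof of Theorem~\ref{th:measures}, first part: reduction to radial measures}\label{sec:radial}

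Put $k_s(x)=|x|^{-s}/s$ for $s\ne0$, and $k_0(x)=\log1/|x|$. Let
\[
I_s(\mu)=\iint k_s(x-y)\,d\mu d\mu,\qquad W=k_q-k_p,\qquad E(\mu)=\iint W(x-y)\,d\mu d\mu,
\]
where $W(0)=+\infty$ if $q\ge0$. We use two known facts, valid for $p<q<n$.
\begin{itemize}
\item[\small$\bullet$] The energy $E$ attains its minimum among probability measures on $\Rn$, and every minimizer has compact support \cite[Theorem 1.4 and Section 3]{CCP15}.
\item[\small$\bullet$] Every minimizer $\mu$ satisfies \cite[Theorem 4 and Proposition 1]{BCLR13a}
\begin{equation}\label{eq:EL}
W*\mu\ge E(\mu)\ \text{ almost everywhere},\qquad W*\mu\le E(\mu)\ \text{ on }\operatorname{supp}\mu .
\end{equation}
\end{itemize}

It suffices to show that every minimizer is uniform on a sphere. Indeed, let $\mu_*$ be a minimizer and let $\mu$ be as in Theorem~\ref{th:measures}, with $C_q(\mu)>0$. Dilate $\mu$ so that $C_p(\mu)=C_p(\mu_*)$. Then $E(\mu)\ge E(\mu_*)$ says exactly that $C_q(\mu)\le C_q(\mu_*)$, and equality makes $\mu$ a minimizer.

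So let $\mu$ be a minimizer, translated so that $\int x\,d\mu=0$. Both $I_p(\mu)$ and $I_q(\mu)$ are finite. In this section we show $\mu$ is radial, which does not require \eqref{eq:cond}. Let $\widehat\mu(\xi)=\int e^{-i\xi\cdot x}d\mu$, let $J_{ij}=x_i\partial_j-x_j\partial_i$ be the generators of rotations, and put
\[
A(\xi)=\sum_{i<j}|J_{ij}\widehat\mu(\xi)|^2 .
\]
The centering gives $A(\xi)=O(|\xi|^4)$ at the origin. The goal is to show $A\equiv0$.

\subsubsection*{\textsc{Step 1}. Fourier representation} For $-2<s<n$,
\begin{equation}\label{eq:gauss}
k_s(x)=\text{const}+\frac1{2\Gamma(1+s/2)}\int_0^\infty\big(e^{-t|x|^2}-1_{\{t<1\}}\big)\,t^{s/2-1}\,dt,
\end{equation}
as one checks by differentiating in $|x|^2$. The Gaussian has Fourier transform $G_t(\xi)=(\pi/t)^{n/2}e^{-|\xi|^2/4t}$, and
\begin{equation}\label{eq:moment}
\int_0^\infty G_t(\xi)\,t^{s/2-1}\,dt=\pi^{n/2}\,\Gamma\Big(\frac{n-s}2\Big)\Big(\frac2{|\xi|}\Big)^{n-s},\qquad s<n .
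\end{equation}
Hence, if $\eta$ is a difference of compactly supported probability measures with finite $s$-energy,
\[
I_s(\eta)=c_s\int|\widehat\eta|^2|\xi|^{s-n}\,d\xi,\qquad c_s=\frac{\Gamma(\frac{n-s}2)}{2^{s+1}\pi^{n/2}\,\Gamma(1+s/2)}>0 .
\]
Define $N_s=c_s\int A(\xi)|\xi|^{s-n-2}\,d\xi$.

\subsubsection*{\textsc{Step 2}. Averaging over rotations gives $N_q\le N_p<\infty$} Let $\mu'$ be a rotation of $\mu$. Since
\[
E(\mu)\le E\Big(\frac{\mu+\mu'}2\Big)=E(\mu)-\frac14E(\mu-\mu'),
\]
we have $\int h\,|\widehat\mu-\widehat{\mu'}|^2\,d\xi\le0$, where $h(\xi)=c_q|\xi|^{q-n}-c_p|\xi|^{p-n}$. The function $h$ is negative in some ball $|\xi|<r_0$ and positive outside it.

Rotate through angle $\theta$ in the $ij$-plane, divide by $\theta^2$ and let $\theta\to0$. Dominated convergence applies inside the ball, where the difference quotients are $O(|\xi|^2)$, and Fatou's lemma applies outside. Summing over $i<j$ shows that $hA$ is integrable and $\int hA\,d\xi\le0$. It follows that $N_p$ and $N_q$ are finite, using $p>-2$ at the origin. Finally, $h|\xi|^{-2}\le hr_0^{-2}$ everywhere, and so
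\[
N_q-N_p=\int hA|\xi|^{-2}\,d\xi\le0 .
\]

\subsubsection*{\textsc{Step 3}. A variation that fixes all radial measures} Write $d=n-1$. The vector field $Y_i(x)=|x|^2e_i-x_ix$ is tangent to the spheres centered at the origin and has divergence $-dx_i$. Let $\varphi^i_\e$ be its flow, and let $\mu^i_\e$ be the pushforward by $\varphi^i_\e$ of $(\det\nabla\varphi^i_\e)\,\mu$. The total mass $M_i(\e)$ of this measure satisfies
\[
M_i'(0)=-d\int x_i\,d\mu=0,\qquad\sum_iM_i''(0)=\int\sum_i(Y_i\cdot\nabla-dx_i)(-dx_i)\,d\mu=0 .
\]
Here $dx_i$ means the product of $d$ and $x_i$. Minimality gives $E(\mu^i_\e)\ge M_i(\e)^2E(\mu)$, with equality at $\e=0$. Therefore
\begin{equation}\label{eq:second}
\sum_i\frac{\partial^2}{\partial\e^2}\Big|_{\e=0}\big(I_q(\mu^i_\e)-I_p(\mu^i_\e)\big)\ge0 .
\end{equation}

These derivatives may be taken under the integral sign. Indeed, the first two $\e$-derivatives of $\log|\varphi^i_\e x-\varphi^i_\e y|$ are bounded for $x\neq y$ in a compact set, so those of the integrand are $O(1+|k_s(x-y)|)$. The diagonal has measure zero if $s\ge0$, and $k_s$ vanishes there if $s<0$. Each differentiation acts on the kernel by the operator
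\[
L_i=X_i-d\,(x_i+y_i),\qquad X_i=Y_i(x)\cdot\nabla_x+Y_i(y)\cdot\nabla_y .
\]

\subsubsection*{\textsc{Step 4}. The second variation is an angular Laplacian} Let $D=|x-y|^2$, and let $\Omega=\sum_{i<j}J_{ij}^2$ act in the $x$ variable. We claim that for smooth $w$,
\begin{equation}\label{eq:identity}
\sum_iL_i^2\,w(D)=\Omega\,\widetilde w(D),\qquad\text{where}\quad\widetilde w'=Dw'+d\,w .
\end{equation}
Put $a=x+y$, $b=x-y$ and $H=|a|^2|b|^2-(a\cdot b)^2=4\big(|x|^2|y|^2-(x\cdot y)^2\big)$. Direct computation gives
\begin{gather*}
X_iD=(a\cdot b)b_i-Da_i,\qquad X_i(a\cdot b)=0,\\
\sum_iX_ia_i=d\,(|x|^2+|y|^2),\qquad\sum_iX_ib_i=d\,(a\cdot b) .
\end{gather*}
Consequently
\[
\sum_i(X_iD)^2=DH,\qquad\sum_ia_iX_iD=-H,\qquad\sum_iX_i^2D=2d\,(x\cdot y)D-(d-1)H,
\]
and so
\[
\sum_iL_i^2w=H\big(Dw''+(d+1)w'\big)+2d\,(x\cdot y)\big(Dw'+d\,w\big) .
\]
On the other hand $\Omega\widetilde w=H\widetilde w''+2d\,(x\cdot y)\widetilde w'$, which proves \eqref{eq:identity}.

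\subsubsection*{\textsc{Step 5}. Conclusion} For constant $w$, the left side of \eqref{eq:identity} is a multiple of $x\cdot y$, which integrates to zero. For $w=e^{-tD}$ we may take $\widetilde w=(D-(d-1)/t)e^{-tD}$, whose Fourier transform is $-\partial_tG_t-(d-1)G_t/t$. The operators $J_{ij}$ are antisymmetric and commute with the Fourier transform and with radial multipliers. Hence
\[
\iint\sum_iL_i^2e^{-tD}\,d\mu d\mu=(2\pi)^{-n}\int\Big(\partial_tG_t+\frac{d-1}tG_t\Big)A\,d\xi .
\]

Now integrate in $t$ according to \eqref{eq:gauss}. Fubini's theorem applies on the left because $\sum_iL_i^2(e^{-tD}-1_{\{t<1\}})$ is $O(t)$ for $t<1$ and $O(e^{-tD/2})$ for $t\ge1$, on the support. It applies on the right because $|\partial_tG_t|\le CG_{2t}/t$ and $N_s<\infty$. Integration by parts and \eqref{eq:moment} show that
\[
\int_0^\infty\Big(\partial_tG_t+\frac{d-1}tG_t\Big)t^{s/2-1}\,dt=\frac{(2d-s)(n-s)}{|\xi|^2}\int_0^\infty G_t\,t^{s/2-1}\,dt .
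\]
Thus \eqref{eq:second} becomes
\[
(2d-q)(n-q)N_q\ge(2d-p)(n-p)N_p .
\]
Here $0<(2d-q)(n-q)<(2d-p)(n-p)$, while $N_q\le N_p$ by Step 2. Therefore $N_p=0$. Hence $A\equiv0$, and $\mu$ is radial.

\section{\bf Proof of Theorem~\ref{th:measures}, second part: only one radius occurs}\label{sec:shell}

Now assume \eqref{eq:cond}. Then $q<n-4$ by the last assertion of Proposition~\ref{pr:range}, whose proof uses only \eqref{eq:v}.

For $-2<s<n-4$, regard the potential $k_s*\sigma$ of the unit sphere $\Sp^{n-1}$ as a function of $z=|x|^2$, and write $-\tau_s(z)$ for its derivative. The potential is $C^2$, since $s+2<n-1$. It is strictly superharmonic, and so $\tau_s>0$. Put
\[
\alpha_s=1+\frac s2>0,\qquad\beta_s=\frac{n-4-s}2>0 .
\]
For $s\ne0$ the potential equals $s^{-1}F(\frac s2,\alpha_s-\frac n2;\frac n2;z)$ when $z\le1$, and $s^{-1}z^{-s/2}F(\frac s2,\alpha_s-\frac n2;\frac n2;\frac1z)$ when $z\ge1$, where $F$ is the hypergeometric function; see \cite[Section 3]{FM23}. Differentiating, and taking a limit when $s=0$, gives
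\begin{equation}\label{eq:tau}
\tau_s(z)=
\begin{cases}
\frac{n-2-s}{2n}\,F(\alpha_s,-\beta_s;\frac n2+1;z),&z\le1,\\[1mm]
\frac12z^{-\alpha_s}F(\alpha_s,\alpha_s-\frac n2;\frac n2;\frac1z),&z\ge1 .
\end{cases}
\end{equation}
Also $\tau_s(1)=v_s(n-1)/4$, because $(x-y)\cdot x=|x-y|^2/2$ on the sphere. Thus, with
\[
R=\tau_q/\tau_p,
\]
condition \eqref{eq:cond} says precisely that $R(0)\ge R(1)$.

\begin{lemma}[Forces exerted by a sphere]\label{le:force}
Let $-2<p<q<n-4$ and $\Lambda_s=-z\tau_s'/\tau_s$.

(a) The functions $\Lambda_p$ and $\Lambda_q$ are strictly increasing on $[0,\infty)$.

(b) If $R(0)\ge R(1)$, then $R\ge R(1)$ on $[0,1]$ and $R\le R(1)$ on $[1,\infty)$.

(c) If $p+q\le n-6$, then $R(0)\ge R(1)$.
\end{lemma}

\begin{proof}
(a) Drop the subscript $s$. Both branches of \eqref{eq:tau} solve the hypergeometric equation with parameters $(\alpha,-\beta;\frac n2+1)$. Hence the continuous function $\Lambda$ satisfies
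\begin{equation}\label{eq:riccati}
z(1-z)\Lambda'=z(\alpha-\Lambda)(\Lambda+\beta)-\Lambda\Big(\frac n2-\Lambda\Big),\qquad z\ne1 .
\end{equation}
By \eqref{eq:tau},
\[
\Lambda=\frac{2\alpha\beta}{n+2}\,z+O(z^2)\quad\text{at }0,\qquad\Lambda=\alpha-\frac{\alpha(n-2\alpha)}{nz}+O(z^{-2})\quad\text{at }\infty .
\]
These are convergent expansions, so $0<\Lambda<\alpha$ and $\Lambda'>0$ near both ends. The right side of \eqref{eq:riccati} is positive where $\Lambda=0$ and negative where $\Lambda=\alpha$. Following $\Lambda$ forward from $0$ and backward from $\infty$, we deduce that $0<\Lambda<\alpha$ on $(0,1)$ and on $(1,\infty)$.

At a zero of $\Lambda'$, differentiating \eqref{eq:riccati} gives $z(1-z)\Lambda''=(\alpha-\Lambda)(\Lambda+\beta)>0$. That is impossible at a first zero in $(0,1)$ or at a last zero in $(1,\infty)$. Hence $\Lambda'>0$ on both intervals.

(b) Let $Z=\Lambda_q-\Lambda_p=-zR'/R$. Subtracting the two equations \eqref{eq:riccati} gives
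\[
z(1-z)Z'=\ell Z+\frac{q-p}2\,zS,
\]
where
\[
S=2\Lambda_p+\frac{n-6-p-q}2,\qquad\ell=z(\alpha_q-\beta_q)+(1-z)(\Lambda_p+\Lambda_q)-\frac n2 .
\]
On each of $(0,1)$ and $(1,\infty)$, choose $\omega>0$ with $\omega'/\omega=-\ell/(z(1-z))$. Then
\begin{equation}\label{eq:factor}
(\omega Z)'=\frac{q-p}2\,\frac{\omega S}{1-z} .
\end{equation}
Since $\ell(0)=-n/2$ and $\ell/z\to-(\alpha_p+\beta_q)<0$ at infinity, $\omega$ tends to zero at $0$ and at $\infty$. So does $\omega Z$.

The function $S$ is strictly increasing by (a). If $S(1)\le0$, then \eqref{eq:factor} gives $Z<0$ on $(0,1)$, and so $R(0)<R(1)$. Under our hypothesis, therefore, $S(1)>0$. Then $Z>0$ on $(1,\infty)$ by \eqref{eq:factor}, so that $R$ decreases there. On $(0,1)$, equation \eqref{eq:factor} allows $Z$ to change sign only from negative to positive. Thus $R\ge\min\{R(0),R(1)\}=R(1)$ on $[0,1]$.

(c) Here $S>0$ on $(0,1)$, so that $Z>0$ and $R$ decreases.
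\end{proof}

We return to the radial minimizer $\mu$. Let $\rho$ be its pushforward under $x\mapsto|x|^2$, and let $z_1\le z_2$ be the least and greatest points of $\operatorname{supp}\rho$. For $z>0$ put
\[
T_s(z,y)=y^{-\alpha_s}\tau_s(z/y)\quad(y>0),\qquad T_s(z,0)=\tfrac12z^{-\alpha_s} .
\]
This kernel is continuous, and is bounded by $\frac12z^{-\alpha_s}$ because $\Lambda_s\le\alpha_s$. Hence $W*\mu$ is a $C^1$ function of $z>0$, with derivative $\int(T_p-T_q)(z,y)\,d\rho(y)$. Define
\[
Q(z)=\frac{\int T_q(z,y)\,d\rho(y)}{\int T_p(z,y)\,d\rho(y)} .
\]
By \eqref{eq:EL}, $Q=1$ at each positive point of $\operatorname{supp}\rho$. Let $\rho_z$ be the probability measure proportional to $T_p(z,y)\,d\rho(y)$. Write $\delta=(q-p)/2$, so that $T_q/T_p=y^{-\delta}R(z/y)$.

\subsubsection*{\textsc{Step 1}. The innermost radius} We claim that $\rho(\{0\})=0$ and
\begin{equation}\label{eq:inner}
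R(1)\int y^{-\delta}\,d\rho_{z_1}\le1 .
\end{equation}
If $z_1>0$, this follows from $Q(z_1)=1$ and Lemma~\ref{le:force}(b), since $z_1/y\le1$ on the support.

Suppose $z_1=0$. Then $\liminf_{z\to0}Q(z)\le1$. This is clear if $0$ is a limit of positive points of the support. Otherwise $\mu$ has an atom at the origin, which forces $q<0$. In that case $W*\mu$ is continuous and is minimal at the origin by \eqref{eq:EL}, so its derivative cannot be negative for all small $z$.

If $\int y^{-\alpha_p}d\rho$ were infinite, then $\int T_p(z,y)\,d\rho\to\infty$ as $z\to0$, and the measures $\rho_z$ would concentrate at $0$. Since $T_q/T_p\ge c\max\{z,y\}^{-\delta}$ by \eqref{eq:tau}, we would get $Q(z)\to\infty$. Hence the integral is finite. In particular $\rho(\{0\})=0$, and $\rho_0$ is well defined using $T_p(0,y)=\tau_p(0)y^{-\alpha_p}$. Fatou's lemma and the bound $\tau_p\le\tau_p(0)$ now give
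\[
1\ge\liminf_{z\to0}Q(z)\ge R(0)\int y^{-\delta}\,d\rho_0,
\]
which implies \eqref{eq:inner}.

\subsubsection*{\textsc{Step 2}. The outermost radius} By Step 1, $z_2>0$. Since $z_2/y\ge1$ on the support, Lemma~\ref{le:force}(b) gives
\begin{equation}\label{eq:outer}
1=Q(z_2)\le R(1)\int y^{-\delta}\,d\rho_{z_2} .
\end{equation}

\subsubsection*{\textsc{Step 3}. Conclusion} Suppose $z_1<z_2$. The density of $\rho_{z_2}$ with respect to $\rho_{z_1}$ is proportional to $\tau_p(z_2/y)/\tau_p(z_1/y)$. Its logarithm has derivative $\Lambda_p(z_2/y)-\Lambda_p(z_1/y)>0$ with respect to $\log y$, by Lemma~\ref{le:force}(a). The function $y^{-\delta}$ is strictly decreasing and $\rho$ is not a point mass. Chebyshev's correlation inequality therefore gives
\[
\int y^{-\delta}\,d\rho_{z_2}<\int y^{-\delta}\,d\rho_{z_1},
\]
contradicting \eqref{eq:inner} and \eqref{eq:outer}. Thus $z_1=z_2>0$, and $\mu$ is uniform on a sphere. Theorem~\ref{th:measures} is proved.

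\section{\bf Proof of Theorem~\ref{th:conformal}: two energies on the sphere}\label{sec:conformal}

For a measure $m$ on $\Sp^n$, let $|m_l|$ be the $L^2(\sigma)$ norm of its spherical harmonic component of degree $l$. The Funk--Hecke formula (see \cite{FL12}) gives
\begin{equation}\label{eq:FH}
\frac1{v_s(n)}\iint|x-y|^{-s}\,dm\,dm=\sum_{l\ge0}\lambda_l(s)|m_l|^2,\qquad\lambda_l(s)=\prod_{k=0}^{l-1}\frac{k+s/2}{k+n-s/2} .
\end{equation}
This holds for positive measures and $-2<s<n$. For $s\neq0$, termwise integration is justified by \eqref{eq:gauss}, since Gaussians have nonnegative coefficients on the sphere. In particular $m(\Sp^n)\le\|m\|_p\le\|m\|_q$.

Fix a subcritical exponent $1<\gamma<q/p$, and let
\[
M=M_\gamma=\sup\Big\{\int(U_p\nu)^\gamma\,dm:\ \nu,m\ge0,\ \|\nu\|_p\le1,\ \|m\|_q\le1\Big\} .
\]
Taking $\nu=m=\sigma$ shows $M\ge1$. We will prove that $M_\gamma\to1$ as $\gamma\nearrow q/p$. The inequality in the theorem then follows from Fatou's lemma.

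\subsubsection*{\textsc{Step 1}. A maximizer exists} The admissible pairs form a weak-$*$ compact set. Given such a pair, let $f=U_p\nu$, and let $m_t$ be the restriction of $m$ to $\{f>t\}$. By the Cauchy--Schwarz and H\"older inequalities,
\[
t\,m\{f>t\}\le\langle\nu,m_t\rangle_p\le\|m_t\|_p\le C\,m\{f>t\}^{1-p/q} .
\]
Thus $m\{f>t\}\le Ct^{-q/p}$. So $f$ is bounded in $L^{\gamma'}(m)$, uniformly over admissible pairs, for a fixed $\gamma'\in(\gamma,q/p)$.

For $r>0$, define $f_r\le f$ by replacing the kernel $|x-y|^{-p}$ with $(|x-y|^2+r)^{-p/2}$. The difference of these kernels is a positive mixture of Gaussians, and hence is positive definite. It is at most $\e(r)|x-y|^{-q}$ on the sphere, where $\e(r)\to0$ as $r\to0$. Cauchy--Schwarz for the difference kernel gives $\int(f-f_r)\,dm\le C\e(r)^{1/2}$.

By interpolation, $\int f_r^\gamma\,dm\to\int f^\gamma\,dm$ uniformly over admissible pairs. Each $\int f_r^\gamma\,dm$ is weak-$*$ continuous in $(\nu,m)$. Hence the supremum is finite and attained. From now on $(\nu,m)$ is a maximizer, so that $\|\nu\|_p=\|m\|_q=1$. Put $f=U_p\nu$ and $F=U_qm$.

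\subsubsection*{\textsc{Step 2}. First variation} Adding $\e m'$ to $m$ shows that $\int f^\gamma\,dm'\le M\int F\,dm'$ for each positive $m'$ of finite $q$-energy. Equality holds when $m'=m$. Taking for $m'$ the restrictions of $\sigma$ and of $m$ to Borel sets, we find
\begin{equation}\label{eq:contact}
MF\ge f^\gamma\quad\sigma\text{-a.e.},\qquad MF=f^\gamma\quad m\text{-a.e.}
\end{equation}

Next let $\widetilde\nu=f^{\gamma-1}m/M$. Adding $\e\nu'$ to $\nu$ and using convexity of $t^\gamma$ gives $\langle\widetilde\nu,\nu'\rangle_p\le\langle\nu,\nu'\rangle_p\le\|\nu'\|_p$ for each positive $\nu'$ of finite $p$-energy. Take for $\nu'$ the restriction of $\widetilde\nu$ to $\{f\le t\}$ and let $t\to\infty$, to get $\|\widetilde\nu\|_p\le1$. But $\langle\widetilde\nu,\nu\rangle_p=1$, and so $\widetilde\nu=\nu$. We have obtained a probability measure
\[
\mu:=Fm=f\nu=f^\gamma m/M .
\]

By \eqref{eq:mobius}, the pair $(\Phi_p\nu,\Phi_qm)$ is admissible and gives the value $M\int j^{(q-\gamma p)/2}\,d\mu$. Choose M\"obius transformations with $j=1+\e x_i+O(\e^2)$. Since $q\ne\gamma p$, maximality implies
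\begin{equation}\label{eq:center}
\int x_i\,d\mu=0,\qquad i=1,\dots,n+1 .
\end{equation}

\subsubsection*{\textsc{Step 3}. Second variation} Define symmetric Markov operators on $L^2(\mu)$ by
\[
P_pg=U_p(g\nu)/f,\qquad P_qg=U_q(gm)/F .
\]
Let $g$ and $h$ be bounded functions with $\mu$-mean zero. Testing with $(1+\e h)\nu$ and $(1+\e g)m$ gives
\[
\int(1+\e P_ph)^\gamma(1+\e g)\,d\mu\le\big(1+\e^2(h,P_ph)\big)^{\gamma/2}\big(1+\e^2(g,P_qg)\big)^{1/2},
\]
where $(\cdot,\cdot)$ is the inner product of $L^2(\mu)$. At order $\e^2$,
\[
\gamma(\gamma-1)(P_ph,P_ph)+2\gamma(g,P_ph)\le\gamma(h,P_ph)+(g,P_qg) .
\]

By \eqref{eq:center} we may take $h=x_i$ and $g=tx_i$, and sum over $i$. Let $r_s=\sum_i(x_i,P_sx_i)>0$. Since $\sum_ix_i^2=1$, Cauchy--Schwarz gives $\sum_i(P_px_i,P_px_i)\ge r_p^2$. Hence
\[
\gamma(\gamma-1)r_p^2+2\gamma tr_p\le\gamma r_p+t^2r_q .
\]
With $t=\gamma r_p/r_q$, this rearranges to
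\begin{equation}\label{eq:stable}
\gamma\,\frac{r_p}{1+r_p}\le\frac{r_q}{1+r_q} .
\end{equation}

\subsubsection*{\textsc{Step 4}. Expansion in spherical harmonics} Let $E_l=l(l+n-1)$ be the eigenvalues of $-\Delta$ on $\Sp^n$, and put $\kappa_s=(s/2-1)(n-s/2)$. For $0<s<n$ and $l\ge1$,
\[
E_l+\kappa_s=\Big(l-1+\frac s2\Big)\Big(l+n-\frac s2\Big)>0,\qquad\frac{\lambda_l(s-2)}{\lambda_l(s)}=\frac{\kappa_s}{E_l+\kappa_s} .
\]
Also $v_{s-2}(n)/v_s(n)=2(n-s)/(n-s/2)$. Define the nonnegative numbers
\[
u_p=\sum_{l\ge1}\frac{E_l}{E_l+\kappa_p}\lambda_l(p)|\nu_l|^2,\qquad u_q=\sum_{l\ge1}\frac{E_l}{E_l+\kappa_q}\lambda_l(q)|m_l|^2 .
\]
Since $1-x\cdot y=|x-y|^2/2$, formula \eqref{eq:FH} with exponent $s-2$ yields
\[
1-r_s=\frac{n-s}{n-s/2}\,(1-u_s),\qquad s=p,q .
\]
Equivalently, with $\chi(t)=t/(n+t)$,
\begin{equation}\label{eq:r}
\frac{r_s}{1+r_s}=\frac s{2n}+\Big(1-\frac s{2n}\Big)\chi\big((n-s)u_s\big) .
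\end{equation}

\subsubsection*{\textsc{Step 5}. Comparing the two measures: $u_q\le\gamma u_p$} This step uses the hypothesis $q\ge2$, which says $\kappa_q\ge0$. Let
\[
\mathcal R=\kappa_q(\kappa_q-\Delta)^{-1}=\kappa_q\int_0^\infty e^{-\kappa_qt}e^{t\Delta}\,dt,
\]
interpreted as averaging against $\sigma$ when $q=2$. This operator has a positive kernel with respect to $\sigma$, and $\mathcal R1=1$. Expanding the smooth functions $e^{t\Delta}F$ and $e^{t\Delta}f$ in spherical harmonics gives
\[
1-\int\mathcal RF\,dm=u_q,\qquad1-\int\mathcal Rf\,d\nu=\sum_{l\ge1}\frac{E_l}{E_l+\kappa_q}\lambda_l(p)|\nu_l|^2\le u_p,
\]
where the last inequality holds because $\kappa_p\le\kappa_q$.

By \eqref{eq:contact} and convexity, for $\mu$-almost every $x$ and $\sigma$-almost every $y$,
\[
\frac{F(y)}{F(x)}\ge\Big(\frac{f(y)}{f(x)}\Big)^\gamma\ge1+\gamma\Big(\frac{f(y)}{f(x)}-1\Big) .
\]
Integrate in $y$ against the kernel of $\mathcal R$, and then in $x$ against $\mu=Fm=f\nu$. The result is
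\[
1-u_q\ge1-\gamma\Big(1-\int\mathcal Rf\,d\nu\Big)\ge1-\gamma u_p .
\]

\subsubsection*{\textsc{Step 6}. Conclusion} The function $\chi$ is increasing and concave with $\chi(0)=0$. So Step 5 implies $\chi((n-q)u_q)\le\gamma\,\chi((n-p)u_p)$. Substituting this and \eqref{eq:r} into \eqref{eq:stable}, we arrive at
\begin{equation}\label{eq:final}
\gamma\,(q-p)\,\chi\big((n-p)u_p\big)\le q-\gamma p .
\end{equation}

Let $\gamma\nearrow q/p$. Then $u_p\to0$, and hence $u_q\to0$. The weights $E_l/(E_l+\kappa_s)$ are bounded below for $l\ge1$, and so $\|\nu-\sigma\|_p\to0$, $\|m-\sigma\|_q\to0$ and $m(\Sp^n)\to1$. Multiplying a positive measure by a function of modulus at most $1$ does not increase its energy norm. Therefore Cauchy--Schwarz gives
\[
\int|F-1|\,dm\le\|m-\sigma\|_q\to0,\qquad\int|f-1|\,dm\le\|\nu-\sigma\|_p\to0 .
\]
Since $M_\gamma=f^\gamma/F$ holds $m$-almost everywhere, we conclude that $M_\gamma\to1$.

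\subsection*{Equality statement} The pairs listed in the theorem give equality, by \eqref{eq:mobius}. Conversely, a normalized pair giving equality is a maximizer for $\gamma=q/p$. Steps 2--5 apply to it, except for the derivation of \eqref{eq:center}.

At this exponent $(\Phi_p\nu,\Phi_qm)$ is again a maximizer, and its measure $\mu$ is the pushforward of the original one by $\Phi$. Since $\mu$ has no atoms, Hersch's lemma \cite{H70,FL12} provides a M\"obius transformation for which the pushforward satisfies \eqref{eq:center}. Then \eqref{eq:final} and Step 5 give $u_p=u_q=0$, so that the transformed pair is $(\sigma,\sigma)$.

\section{\bf Additional proofs}\label{sec:additional}

\subsection*{Proof of Theorem~\ref{th:ball}} We may assume $\Capa_q(K)>0$. Apply Theorem~\ref{th:measures} to the $q$-equilibrium measure $\mu$, for which $C_q(\mu)=\Capa_q(K)$ and $0<C_p(\mu)\le\Capa_p(K)$. This proves \eqref{eq:conj}.

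If equality holds, then $\mu$ is uniform on a sphere and $C_p(\mu)=\Capa_p(K)$, so this sphere has the same $p$-capacity as $K$. Conversely, if $K$ contains such a sphere, then the ratio for $K$ is at least the ratio for the sphere.

\subsection*{Proof of Proposition~\ref{pr:range}} Let $g(s)=(n-2-s)/v_s(n-1)$, so that \eqref{eq:cond} reads $g(p)\le g(q)$. The function $\log v_s$ is convex by H\"older's inequality, and so $g$ is strictly log-concave. Formula \eqref{eq:v} gives $g(-2)=g(n-4)=n/2$. If $q\ge n-4$, it follows that $g(q)\le g(-2)$, and hence $g(p)>g(q)$.

If $p+q\le n-6$ then $q<n-4$, and Lemma~\ref{le:force}(c) gives \eqref{eq:cond}.

Lastly, let $s\le(2n-13)/3$ and $y=(n-2-s)/2$, so that $y+n/2\le4y-7/2$. The digamma function satisfies $\psi(y+\frac12)>\log y$ and $\psi(x)<\log x-1/(2x)$. Therefore
\begin{align*}
2(\log g)'(s)&=\log4+\psi\Big(y+\frac12\Big)-\psi\Big(y+\frac n2\Big)-\frac1y\\
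&>-\log\Big(1-\frac7{8y}\Big)+\frac1{8y}-\frac1y>0 .
\end{align*}
Thus $g$ increases up to $(2n-13)/3$.

\subsection*{Proof of Theorem~\ref{th:sphere}} Suppose first that $p>0$ and $q\ge2$. We may assume $\Capa_q(K)>0$. Let $\nu$ and $m$ be the $p$- and $q$-equilibrium measures of $K$. The first variation for $\nu$ gives $U_p\nu\ge\|\nu\|_p^2$ almost everywhere with respect to each measure on $K$ of finite $p$-energy, and in particular with respect to $m$. By Theorem~\ref{th:conformal},
\[
\|\nu\|_p^{2q/p}\le\|\nu\|_p^{q/p}\,\|m\|_q .
\]
This is \eqref{eq:sphere}, because $\|\nu\|_p^{-2/p}=\Capa_p(K)/\Capa_p(\Sp^n)$, and likewise for $m$. If equality holds, then $m$ has full support by Theorem~\ref{th:conformal}, and so $K=\Sp^n$.

For $p=0$ and $q\ge2$, use $\Capa_{p'}(K)\le\Capa_0(K)$ and let $p'\searrow0$ in the case just proved.

If $q<2$ and $n\ge9$, then $q\le(2(n+1)-13)/3$. So Theorem~\ref{th:ball} applies in $\R^{n+1}$, together with its equality statement.

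\subsection*{Proof of Corollary~\ref{co:shift}} Lift $\e K$ to $\Sp^n$ by $x\mapsto(x,\sqrt{1-|x|^2})$. This map changes all distances, and hence all capacities, by factors $1+O(\e^2)$. Apply Theorem~\ref{th:sphere}, use scale invariance of the ratio, and let $\e\to0$.

For the last assertion, \eqref{eq:v} gives
\[
\log\Capa_s(\Sp^d)=\log2+\frac12\int_0^1\Big(\psi\Big(\frac{d-ts}2\Big)-\psi\Big(d-\frac{ts}2\Big)\Big)\,dt .
\]
Regard $d$ as a real variable. We have $-5/x^2\le\psi''(x)<0$ for $x\ge1/2$. Hence the mixed derivative in $s$ and $d$ is at most $2/(n-1-q)^2$ on the rectangle $[p,q]\times[n-1,n]$. Integrating over that rectangle completes the proof.

\end{document}
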